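# Analyticity, the running coupling and the two-loop $T$-odd structure functions of $e^+e^-\to q\bar qg$

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

For massless quarks, the one-loop absorptive parts of the $Vq\bar qg$ four-point function produce $T$-odd asymmetries in deep inelastic scattering and the Drell-Yan process, but only an unobservable phase in $e^+e^-$ annihilation. The cancellation in the annihilation channel has been conjectured to hold to all orders. We show that it fails at two loops. An all-order relation expresses the observable phases of the three-parton amplitude through its real parts and the $\beta$ function. From it we obtain the three $T$-odd structure functions at ${\cal O}(\alpha_s^3)$ in closed form, with full colour dependence and with the triangle anomaly. Real emission does not modify them at this order. The resulting correlation between the $Z$ spin and the three-jet plane is about $-10^{-4}$ at full polarization and needs no flavour tag. This is more than 25 times the existing Standard Model prediction.

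## I. INTRODUCTION

Triple-product correlations have long been studied as probes of QCD rescattering [1,2,3]. They are called $T$-odd because they change sign when all momenta and spins are reversed. They require a relative phase between amplitudes, and no violation of time reversal is involved.

In deep inelastic scattering (DIS) and the Drell-Yan (DY) process such phases arise at one loop [3]. Körner, Melić and Merebashvili [4] obtained the corresponding structure functions $H_5$, $H_8$ and $H_9$ by crossing the $e^+e^-\to q\bar qg$ amplitudes of Körner and Schuler [5]. These one-loop calculations have since been revisited and extended to polarized hadrons [6].

In the annihilation channel itself the three functions vanish at ${\cal O}(\alpha_s^2)$ for massless quarks [2,5]. Brandenburg, Dixon and Shadmi [7] extended this one-loop cancellation to any number of partons. They mentioned the renormalization scale as a possible source of a mass scale, but expected, and assumed without proof, that the cancellation holds to all orders. Their Standard Model prediction for the "event handedness" in $Z$ decay therefore consists of $b$-mass and electroweak terms, which total a few times $10^{-6}$ [7,8]. The SLD collaboration used it as the baseline of a search for new physics [9].

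The two-loop helicity amplitudes are now known [10,11], and $T$-even event orientation has been computed at next-to-next-to-leading order [12]. To our knowledge no $T$-odd term has been extracted from these amplitudes in the annihilation channel. Recent work still quotes the one-loop cancellation and the mass-suppressed terms as the perturbative status [13].

In this paper we show that $H_5$, $H_8$ and $H_9$ are nonzero in massless QCD at ${\cal O}(\alpha_s^3)$, and we calculate them. The one-loop amplitude contains spin structures that are absent at Born level. Their relative strength is $\alpha_s(-q^2-i0)$, which is complex. The link between the phase of a time-like form factor and its scale dependence is well known, and Caron-Huot and Wilhelm [14] have given it a general formulation. What is new here is its observable consequence for three-jet events.

Section II determines the phases of the amplitude to all orders. In Sec. III we derive the structure functions, treat real emission, and check our formulas by crossing to DIS. Section IV applies them to untagged $Z$ decays, and Sec. V contains a summary. Two appendices treat the triangle anomaly and the phase-space integrals.

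## II. GENERAL PHASE STRUCTURE OF THE TIME-LIKE AMPLITUDES

We consider a gauge boson with real couplings to massless quarks,
$$V(q)\to q(p_1)+\bar q(p_2)+g(p_3).$$
As in [4] we write $y_{ij}=2p_ip_j/q^2$ and $x_k=1-y_{ij}$, and we set $\Delta=y_{12}y_{13}y_{23}$. The coupling $a=\alpha_s/4\pi$ obeys
$$\frac{da}{d\ln\mu^2}=\beta(a)=-\beta_0a^2-\beta_1a^3-\dots,\qquad \beta_0=\frac{11N_c-2n_f}{3}. \tag{2.1}$$

In the boson rest frame the partons have directions $\mathbf n_i$, and $\mathbf n$ is the unit vector along $\mathbf p_1\times\mathbf p_2$. We take the boson to have spin $+1$ along a unit vector $\mathbf S$. The projectors on such states span all spin-one density matrices, so no information is lost.

Let $\chi_S$ be the two-spinor with spin up along $\mathbf S$, and $\chi_i$ the one with spin down along $\mathbf n_i$. Define
$$\langle iS\rangle=\sqrt{2E_i}\,\chi_i^\dagger\chi_S,\qquad \langle ij\rangle=2\sqrt{E_iE_j}\,\det(\chi_i^\dagger,\chi_j^\dagger).$$
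For fixed parton helicities the amplitude is a quadratic form in $\chi_S$, and $\langle1S\rangle$, $\langle2S\rangle$ are independent linear forms. For helicities $(+,-,+)$ it is therefore, to all orders,
$${\cal M}\propto t^a\,\frac{\langle2S\rangle^2}{\langle13\rangle\langle32\rangle}\left(\alpha_0+\alpha_1v+\alpha_2v^2\right),\qquad v=y_{13}\frac{\langle1S\rangle\langle23\rangle}{\langle2S\rangle\langle13\rangle}. \tag{2.2}$$
The $\alpha_k$ depend only on the invariants and equal $(1,0,0)$ at Born level. The other helicity amplitudes follow from $CP$ and $P$.

We first locate the phases of the bare amplitude in $d=4-2\varepsilon$ dimensions. Each term in the second Symanzik polynomial of a graph is proportional to minus the squared sum of a subset of $p_1,p_2,p_3$. For $y_{ij}>0$ this polynomial is thus $-q^2-i0$ times a sum of non-negative terms. An $L$-loop parameter integral is consequently real once $(-q^2-i0)^{-L\varepsilon}$ has been removed.

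The numerator algebra supplies no further relative phase. With $if^{abc}$ assigned to the three-gluon vertex, all graphs carry the same overall phase and their colour factors are real multiples of $t^a$. For momenta in the $xz$ plane and real $\chi_S$, the spinors, the slashed momenta and polarization vectors, $\gamma_5$ and $\gamma^\mu\otimes\gamma_\mu$ are all real in the chiral representation. Since $v$ is then real and arbitrary,
$$\alpha_k^{\rm bare}=\sum_L\left[a_0\,(-q^2-i0)^{-\varepsilon}\right]^L\alpha_k^{(L)}(y_{ij},\varepsilon),\qquad \alpha_k^{(L)}\ \text{real}. \tag{2.3}$$

Next we use infrared factorization [15]. After coupling renormalization, all poles are removed by an operator that acts on colour and is independent of the spins. The colour space of $q\bar qg$ is one-dimensional, so this operator is a number. It cancels in the ratios
$$r_k=\alpha_k/\alpha_0,\qquad k=1,2,$$
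which are therefore finite and independent of the infrared subtraction scheme. For now we assume that the current needs no renormalization. The singlet axial current is treated in Appendix A.

Take $q^2<0$ at fixed positive $y_{ij}$ and choose $\mu^2=-q^2$. By (2.3),
$$r_k=\hat r_k\big(a(-q^2)\big),\qquad \hat r_k(a)=c_k\,a+c_k^{(2)}a^2+\dots, \tag{2.4}$$
with real coefficients that depend only on the $y_{ij}$. The $q^2$ dependence of (2.3) is explicit, so the continuation to $q^2>0$ is the shift $\ln(-q^2)\to\ln q^2-i\pi$. With $a=a(q^2)$ from now on, this gives
$$r_k=e^{-i\pi\beta(a)\partial_a}\,\hat r_k(a).$$
Separating real and imaginary parts, we find order by order
$$
\begin{aligned}
{\rm Im}\,r_k&=-\tan\!\big(\pi\beta(a)\partial_a\big)\,{\rm Re}\,r_k\\
&=\pi\beta_0\,c_k\,a^2+\pi\big(\beta_1c_k+2\beta_0c_k^{(2)}\big)a^3+\dots
\end{aligned}\tag{2.5}
$$
This has the form of a derivative analyticity relation [16].

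There is no term of order $a$, which is the known one-loop cancellation. Every term contains a factor $\beta(a)$, so the cancellation would hold to all orders if the coupling did not run. In QCD, the $L$-loop phases are fixed by real parts with at most $L-1$ loops. In particular, the two-loop phases require only the one-loop coefficients $c_1$ and $c_2$.

## III. RESULTS FOR THE HADRONIC STRUCTURE FUNCTIONS IN $e^+e^-$ ANNIHILATION

### A. One-loop input

In [4,5] the amplitude is expanded in seven covariants $C^i$, where $C^7$ is the Born structure. We evaluate them for helicities $(+,-,+)$, with $p_2$ as the reference momentum of the gluon polarization. The Fierz and Schouten identities give
$$\frac{(C^1,\dots,C^6)}{C^7}=\frac{y_{13}}{2x_3}\Big(y_{23}U,\ y_{23}W,\ 2y_{23}(v-x_1),\ -U,\ -W,\ (v+y_{23})^2\Big), \tag{3.1}$$
where
$$U=(v-y_{13})(v+y_{23}),\qquad W=v^2-(x_1+x_2)v+y_{13}y_{23}.$$

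The finite one-loop correction to the Born amplitude $C^7$ is
$$-\frac a2\sum_i\big(N_c\tilde N_i+\hat N_i/N_c\big)C^i .$$
Here $\tilde N_i$ and $\hat N_i$ are taken from Tables II and III of [4], without their common factor $C_1/2$. The normalization is fixed by the $\ln^2y_{13}$ term of $\tilde N_7$, which is the finite part of $-aN_c\,y_{13}^{-\varepsilon}/\varepsilon^2$.

Collecting the coefficients of $v$ and $v^2$, and adding the triangle graph of Appendix A, we obtain
$$
\begin{aligned}
c_1&=N_c\big[1+2L_0(y_{23})\big]-\frac1{N_c}\big[1+2y_{13}M(y_{12},y_{23})-2y_{23}L_1(y_{12})\big]+\kappa\,y_{13}L_1(y_{12}),\\
c_2&=-\frac{N_c}2L_1(y_{23})+\frac1{N_c}\Big[M(y_{12},y_{23})+L_1(y_{12})+\tfrac12L_1(y_{23})\Big].
\end{aligned}\tag{3.2}
$$
The functions are
$$L_0(y)=\frac{\ln y}{1-y},\qquad L_1(y)=\frac{L_0(y)+1}{1-y},$$
$$R(r,s)={\rm Li}_2(1-r)+{\rm Li}_2(1-s)+\ln r\ln s-\frac{\pi^2}6,$$
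$$M(r,s)=\frac{R(r,s)}{(1-r-s)^2}+\frac{L_0(r)+L_0(s)}{1-r-s}.$$
The triangle coefficient $\kappa$ vanishes for $\gamma^*$ and $W^\pm$, and is given for the $Z$ in (A1). Equation (3.2) is only a rewriting of known amplitudes. It also follows from their helicity form in [17].

### B. The $T$-odd structure functions

Reversal of momenta and spins, followed by a rotation by $\pi$ about $\mathbf n$, changes only the sign of $\mathbf S\cdot\mathbf n$. The $T$-odd terms are therefore those odd in $\mathbf S\cdot\mathbf n$.

Place the partons in the $xz$ plane at angles $0=\theta_1<\theta_2<\theta_3<2\pi$ from the $z$ axis, with $\chi_i=(-\sin\frac{\theta_i}2,\cos\frac{\theta_i}2)$. Then
$$\mathbf n=\hat{\mathbf y},\qquad \frac{\langle23\rangle}{\langle13\rangle}=\sqrt{\frac{y_{23}}{y_{13}}},\qquad \sin^2\frac{\theta_2}2=\frac{y_{12}}{x_1x_2}.$$
Set $w_i=x_i(1-\mathbf S\cdot\mathbf n_i)$. Using $\chi_S\chi_S^\dagger=(1+\mathbf S\cdot\boldsymbol\sigma)/2$, we find $|\langle iS\rangle|^2=\frac12\sqrt{q^2}\,w_i$ and
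$$w_2v=y_{13}y_{23}-\tfrac12x_1x_2\,\mathbf S\cdot(\mathbf n_1+\mathbf n_2)-i\sqrt\Delta\;\mathbf S\cdot\mathbf n. \tag{3.3}$$

The square of (2.2) is proportional to $|\alpha_0|^2w_2^2\,|1+r_1v+r_2v^2|^2/(y_{13}y_{23})$. By (3.3) its $T$-odd part is exactly
$$\frac{2\sqrt\Delta\;\mathbf S\cdot\mathbf n}{y_{13}y_{23}}\,|\alpha_0|^2\;{\rm Im}\Big\{w_2r_1+\big[2y_{13}y_{23}-x_1x_2\,\mathbf S\cdot(\mathbf n_1+\mathbf n_2)\big]r_2+y_{13}y_{23}\,w_1r_1^*r_2\Big\}. \tag{3.4}$$
Together with (2.5), this determines the three-parton $T$-odd terms at every loop order from lower-loop data.

The opposite gluon helicity is obtained by $CP$, which exchanges the labels 1 and 2 and reverses all $\mathbf n_i$. The opposite quark chirality is obtained by reversing the $\mathbf n_i$ alone. For quark chirality $\lambda=\pm1$ we write the distribution, summed over gluon helicities, as
$$
\begin{aligned}
\frac{4\pi}{\Gamma_0}\frac{d\Gamma}{dx_1dx_2\,d\Omega_S}=\frac{3C_F\alpha_s}{8\pi}\Big\{&\frac{x_1^2(1+\lambda\,\mathbf S\cdot\mathbf n_1)^2+x_2^2(1-\lambda\,\mathbf S\cdot\mathbf n_2)^2}{y_{13}y_{23}}+\dots\\
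&+2\sqrt\Delta\;\mathbf S\cdot\mathbf n\,\big[h_5-\lambda\,(x_1h_8\,\mathbf S\cdot\mathbf n_1+x_2h_9\,\mathbf S\cdot\mathbf n_2)\big]\Big\}.
\end{aligned}\tag{3.5}
$$
Here $\Gamma_0$ is the $q\bar q$ Born rate for that chirality, and the dots denote $T$-even corrections. The functions $(h_5,2h_8,2h_9)$ are the structure functions $(H_5,H_8,H_9)$ of [4], up to a common normalization and the sign of the vector-axial coupling.

At lowest order we may set $|\alpha_0|^2=1$ in (3.4) and drop $r_1^*r_2$. Inserting (2.5) gives our main result,
$$\boxed{\,h_i=\pi\beta_0\Big(\frac{\alpha_s}{4\pi}\Big)^2f_i+{\cal O}(\alpha_s^3),\qquad i=5,8,9,\,} \tag{3.6}$$
with
$$
\begin{aligned}
f_5&=\frac{x_2c_1-x_1\tilde c_1}{y_{13}y_{23}}+2(c_2-\tilde c_2),\\
f_8&=\frac{\tilde c_1+x_2(c_2+\tilde c_2)}{y_{13}y_{23}},\\
f_9&=\frac{c_1+x_1(c_2+\tilde c_2)}{y_{13}y_{23}}.
\end{aligned}\tag{3.7}
$$
A tilde denotes the exchange $1\leftrightarrow2$ in (3.2). Because of the prefactor in (3.5), these terms are of order $\alpha_s^3$ in the rate.

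None of the three functions vanishes identically. For $N_c=3$, $\kappa=0$ and $(x_1,x_2)=(0.9,0.7)$, one has $(f_5,f_8,f_9)\simeq(-66,-168,-314)$.

### C. Real emission

Final states with four and five partons also occur at ${\cal O}(\alpha_s^3)$. In $d$ dimensions their $T$-odd terms of order $\varepsilon$ could combine with phase-space poles, so they cannot simply be discarded. We now show that (3.6) is the complete result for any infrared-safe $T$-odd observable with a three-jet cut. If flavour is tagged, the tag must also be infrared safe.

We split phase space at a small value $\tau_c$ of 3-jettiness [18].

*Above the cut*, one needs the four- and five-parton trees and the four-parton one-loop interference. The argument for (2.3) applies to any multiplicity. It gives ${\cal M}^{(L)}=e^{i\pi L\varepsilon}B^{(L)}$, where complex conjugation of $B^{(L)}$ amounts, up to a common phase, to reversing momenta and spins. Squared trees are thus $T$-even. The $T$-odd part of the interference is
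$$-2\sin(\pi\varepsilon)\,{\rm Im}\big(B^{(0)\dagger}B^{(1)}\big).$$
The poles of $B^{(1)}$ are a real combination of the Hermitian colour operators $\mathbf T_i\cdot\mathbf T_j$ acting on $B^{(0)}$ [15]. They drop out of the imaginary part, so the expression is of order $\varepsilon$. This is the one-loop theorem of [7]. Above the cut all four partons are resolved and the phase-space integral has no poles. The contribution therefore vanishes as $\varepsilon\to0$.

*Below the cut*, we use the factorization theorem of [18]. Up to terms that vanish with $\tau_c$, the rate is a hard function times a convolution of three jet functions and a soft function. The hard function is the square of the infrared-subtracted three-parton amplitude, summed over parton spins. The other factors do not depend on the boson spin and integrate to $1+{\cal O}(a)$.

The $T$-odd part of the $q\bar qg$ hard function starts with (3.6), so only the leading 1 multiplies it at this order. The $ggg$ channel enters through the square of a finite one-loop amplitude. Its only phase is $e^{i\pi\varepsilon}$, so it is $T$-even. Taking $\tau_c\to0$ completes the proof.

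### D. Comparison with the crossed channel

In DIS one of the $y_{ij}$ is negative, so the $c_k$ are complex already at one loop. Equation (3.6) is then replaced by $h_i=a\,{\rm Im}f_i$, with the same functions $f_i$. This provides a check of (3.2) and (3.7). We set $\kappa=0$.

In the quark-initiated case [4], $y_{12}=z/x$, $y_{13}=1-1/x$ and $y_{23}=(1-z)/x$. Then ${\rm Im}\ln y_{13}=-\pi$ and ${\rm Im}\,R(y_{12},y_{13})=-\pi\ln z$. The coefficients $c_1$ and $c_2$ remain real, while
$${\rm Im}\,\tilde c_1=-2\pi x\Big[N_c-\frac{(1-z)\ell}{N_c}\Big],\qquad {\rm Im}\,\tilde c_2=\frac{\pi x^2}2\Big[N_c-\frac{1+2\ell}{N_c}\Big],$$
with $\ell=(1-z+\ln z)/(1-z)^2$. Substitution in (3.7) reproduces the three quark functions of [4] in the form
$$i\pi\,(H_5^q,H_8^q,H_9^q)=\frac{g^4C_F}{2\pi}\,{\rm Im}\,(f_5,\,-2f_9,\,2f_8). \tag{3.8}$$

In the gluon-initiated case the values of $y_{12}$ and $y_{13}$ are exchanged, and we likewise recover
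$$i\pi\,(H_5^g,H_8^g,H_9^g)=\frac{g^4}{4\pi}\,{\rm Im}\,(f_5,\,2f_9,\,2f_8-2f_9). \tag{3.9}$$
The linear combinations are those required by the crossing of the covariants. The same three functions thus describe the one-loop effect in DIS and the two-loop effect in annihilation.

## IV. RESULTS FOR THE EVENT HANDEDNESS IN $Z$ DECAY

The observable of [7,9] uses no flavour information. We must therefore check that the effect survives the sum over the six assignments of $q$, $\bar q$ and $g$ to the jets.

Exchanging quark and antiquark reverses $\mathbf n$, so the $h_8$ and $h_9$ terms cancel and the $h_5$ terms add. From (3.2) and (3.7), $f_5=(A-\tilde A)/(y_{13}y_{23})$ with
$$
\begin{aligned}
A={}&\Big(N_c-\frac1{N_c}\Big)\big[x_2-y_{13}y_{23}L_1(y_{23})\big]+2N_c\,x_2L_0(y_{23})\\
&-\frac2{N_c}\big[y_{12}y_{13}M(y_{12},y_{23})-y_{23}L_1(y_{12})\big]+\kappa\,x_2y_{13}L_1(y_{12}).
\end{aligned}\tag{4.1}
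$$
The sum over assignments is the total antisymmetrization of $y_{12}A/\Delta$, in which the first bracket of (4.1) drops out.

From here on the labels refer to jets, and $y_i=1-x_i$. Summing over cyclic permutations $(i,j,k)$ gives
$$\sum_{\rm cyc}f_5=\frac{2G}\Delta,\qquad G=\sum_{\rm cyc}(y_k-y_j)\,\Phi_i, \tag{4.2}$$
$$\Phi_i=N_cL_0(y_i)-\frac{y_i}{N_c}\big[L_1(y_i)-x_iM(y_j,y_k)\big]+\frac{\bar\kappa}2\,y_i^2L_1(y_i).$$
Here $\bar\kappa\simeq0.30$ is the flavour average (A2) of $\kappa$.

Order the jets by energy, $x_1>x_2>x_3$. Let $\theta_n$ be the angle between $\mathbf p_1\times\mathbf p_2$ and the electron beam, and let $P_Z$ be the $Z$ polarization along the beam. The angular average of (3.5) at fixed jet energies gives
$$\langle\cos\theta_n\rangle=P_Z\,\pi\beta_0a^2\,\frac{\sqrt\Delta\;G}{2-3(y_1y_2+y_2y_3+y_3y_1)-3\Delta}. \tag{4.3}$$

The $N_c$ term of $G$ has a fixed sign. Write $L_0(y)=-\int_0^1dt/[t+(1-t)y]$ and ${\cal V}=(x_1-x_2)(x_2-x_3)(x_1-x_3)$. Then
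$$G\big|_{N_c}=-N_c\,{\cal V}\int_0^1\frac{(1-t)^2\,dt}{\prod_i[t+(1-t)y_i]}<0. \tag{4.4}$$
At leading colour there is thus no cancellation anywhere in the energy-ordered Dalitz plot.

An integrated result with full colour dependence is obtained by weighting events with ${\cal V}$. The three-jet cut can then be removed. With $\hat{\mathbf k}_e$ the beam direction, Appendix B gives, per hadronic decay,
$$\Big\langle{\cal V}\,\frac{\hat{\mathbf k}_e\cdot(\mathbf p_1\times\mathbf p_2)}{q^2}\Big\rangle=-P_Z\,\frac{C_F\beta_0\alpha_s^3}{64\pi^2}\left[\frac{137N_c}{54000}+\frac1{N_c}\Big(\frac{3481}{43200}-\frac{\zeta_3}{15}\Big)+\frac{7\bar\kappa}{216000}\right]. \tag{4.5}$$
All three terms in the bracket are positive. This flavour-blind, infrared-safe quantity is an explicit counterexample to the all-order conjecture of [7]. For $N_c=3$ the second and third terms are 1.9% and 0.13% of the first.

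To compare with [7,8] we impose their cut $y_i>y_c$ and keep the $N_c$ term of $\Phi_i$. The Born rate is proportional to
$$I_D=\int_{y_i>y_c}dx_1dx_2\,\frac{x_1^2+x_2^2}{2(1-x_1)(1-x_2)},$$
which is given in Eq. (4.7) of [7]. In the numerator one integration is elementary, because $(y_3-y_2)\,dy_2=d(y_2y_3)$ at fixed $y_1=y$. The ordering changes sign at $y_2y_3=y(1-2y)$. We find
$$\langle\cos\theta_n\rangle=P_Z\,\pi\beta_0a^2\,\frac{2N_c\,I_N}{I_D}, \tag{4.6}$$
$$I_N=\int_{y_c}^{1-2y_c}\frac{dy}{\sqrt y}\,L_0(y)\left[\frac{1-y}2+\sqrt m-2\sqrt{\max\{m,\,y(1-2y)\}}\right],$$
where $m=y_c(1-y-y_c)$.

**Table I.** Values of $\langle\cos\theta_n\rangle$ for $P_Z=1$, $\alpha_s=0.12$ and $n_f=5$. The integral $I_N$ was evaluated by hand with Simpson's rule. The last column is the sum of the $b$-mass, $W$-exchange and $Z$-exchange entries in Table 1 of [8].

| $y_c$ | $I_D$ | $I_N$ | Eq. (4.6) | Previous prediction |
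|---|---|---|---|---|
| 0.08 | 2.53 | $-0.0112$ | $-5.8\times10^{-5}$ | $-2.1\times10^{-6}$ |
| 0.04 | 5.34 | $-0.0365$ | $-9.0\times10^{-5}$ | $-3.3\times10^{-6}$ |
| 0.02 | 9.16 | $-0.075$ | $-1.1\times10^{-4}$ | $-4.1\times10^{-6}$ |

The massless two-loop term is about 27 times the previous total for all three cuts. It costs one more power of $\alpha_s$ than the $b$-quark term, but carries no factor $m_b^2/M_Z^2$ and is present for every flavour.

At $y_c=0.04$ the SLD parameter $\frac{16}9\langle\cos\theta_n\rangle/P_Z$ is $-1.6\times10^{-4}$, far below that experiment's error of $0.015$ [9]. A sample of $10^{12}$ hadronic $Z$ decays would contain about $3\times10^{11}$ events passing this cut. Since $\langle\cos^2\theta_n\rangle=3/10$, the statistical error would be about $10^{-6}$. The natural polarization $|P_Z|\simeq0.15$ then gives a signal more than ten times this error.

## V. SUMMARY AND OUTLOOK

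The phase of the massless $e^+e^-\to q\bar qg$ amplitude becomes observable at two loops. Equations (2.5) and (3.4) give the three-parton $T$-odd terms to all orders in terms of lower-loop real parts. Equations (3.2), (3.6) and (3.7) give the complete ${\cal O}(\alpha_s^3)$ result for infrared-safe three-jet observables. The derivation uses the known one-loop amplitudes and the standard factorization theorems [15,18]. On the $Z$ pole the new term is by far the largest known perturbative contribution to event handedness. It is proportional to $\beta_0$, so it probes the running of the coupling at a single energy.

Our numbers are leading-order predictions and carry the usual scale uncertainty. The three-parton part of the next order follows from (2.5) and the amplitudes of [10], but we have not treated real emission at that order. Hadronization corrections and experimental systematic errors would also have to be studied before a measurement could be interpreted.

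## APPENDIX A: THE TRIANGLE ANOMALY IN $Z$ DECAY

For a massless $b$ quark and $m_t\to\infty$, the $Zg^*g$ vertex is described by one form factor proportional to $L_1(y_{12})$ [4,17,19]. Its contribution to the bracket in (2.2) is
$$a\,\kappa\,y_{13}L_1(y_{12})\,(v+y_{23}),\qquad \kappa=\lambda\,\frac{g_R^b-g_L^b}{g^q_\lambda}, \tag{A1}$$
where $g_+=g_R$ and $g_-=g_L$ are the chiral $Z$ couplings.

We verify the spin structure, sign and normalization from the cut in $(p_1+p_2)^2$. Take a loop quark with the chirality of the external quark. As in [14], parametrize the intermediate spinors by rotating those of partons 1 and 2, with $c=\cos\theta$, $s=\sin\theta$ and $t=s^2$. The colour-octet annihilation amplitude is $-g^2(1-t)$. Relative to the Born amplitude, the production amplitude is
$$\frac{(c\zeta+su)^2}{\zeta(c-s\zeta)(c\zeta+s)},\qquad u=\frac v{y_{13}},\qquad|\zeta|^2=\frac{y_{23}}{y_{13}}.$$
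We average over the phase of $\zeta$ using the residues at $c/s$ and $-s/c$. With $t_0=y_{13}/x_3$, the absorptive part is
$$-\frac{g^2}{16\pi}\left[\int_0^{t_0}(1-t+tu)^2dt-(u-1)^2\int_{1-t_0}^1(1-t)^2dt\right]=-\pi a\,\frac{y_{13}(v+y_{23})}{x_3^2}.$$
This is the corresponding cut of $a\,y_{13}L_1(y_{12})(v+y_{23})$. The opposite loop chirality has the opposite sign by Furry's theorem, which gives (A1).

As a check of our conventions, one may insert only the $q^2$ cut of (A1) into (3.5). This reproduces the second expression in Eq. (3.9) of [7], including its sign.

Weighting $\kappa$ with $(g_\lambda^q)^2$, the complete doublets cancel and
$$\bar\kappa=\frac{(g_R^b-g_L^b)^2}{\sum_{q}\big[(g_R^q)^2+(g_L^q)^2\big]}\simeq0.30, \tag{A2}$$
where the sum runs over the five light flavours.

The singlet axial current is renormalized, and in the five-flavour theory it has a Wilson coefficient that depends on $m_t$ (see [11] for the two-loop singlet amplitudes). Both effects start at order $a^2$, where they multiply the Born amplitude of each helicity. They change $\alpha_0$ at order $a^2$, and hence $r_k$ only at order $a^3$. The first term of (2.5), and with it (3.6), therefore holds for the triangle contribution, up to corrections of order $M_Z^2/m_t^2$.

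## APPENDIX B: THE DALITZ-PLOT INTEGRALS

Using $|\mathbf p_1\times\mathbf p_2|=q^2\sqrt\Delta/2$ together with (3.5) and (4.2), the left side of (4.5) equals $P_ZC_F\beta_0\alpha_s^3J/(64\pi^2)$. Here
$$J=\int dy_2\,dy_3\,(y_3-y_2)^2(y_2-y)(y_3-y)\,\Phi_1$$
is taken over the whole triangle, with $y=y_1$ and $x=1-y$.

For terms that depend only on $y$, one integration leaves the kernel $k=x^3(x^2-10xy+10y^2)/30$. The remaining integrals are elementary:
$$\int_0^1kL_0\,dy=-\frac{137}{54000},\qquad\int_0^1k\,yL_1\,dy=\frac{19}{108000},\qquad\frac12\int_0^1k\,y^2L_1\,dy=-\frac7{216000}.$$

Let $K$ be the integral $J$ with $\Phi_1$ replaced by $xyM(y_2,y_3)$. Set $y_2=xt$, $y_3=x(1-t)$ and $\tau=t(1-t)$. At fixed $t$ one has $x\,\partial_xR=L_0(y_2)+L_0(y_3)$, and $R=0$ at $x=1$. Hence $yM=R/y+x\,\partial_xR$. Integrating the first term by parts gives
$$K=2\int_0^1dt\,(1-4\tau)\int_0^1dx\,L_0(xt)\Big[\Big(\tfrac45x^4-\tfrac83x^5+2x^6\Big)+\tau x^6-\tau\sum_{n\ge7}\frac{x^{n-1}}n\Big].$$

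Expanding $1/(1-xt)$ yields, for $n>j$,
$$E_{jn}\equiv\int_0^1\!\!\int_0^1t^{j-1}x^{n-1}L_0(xt)\,dt\,dx=-\frac1{n-j}\sum_{i=j}^{n-1}\frac1{i^2},$$
and therefore
$$\sum_{n>j}\frac{E_{jn}}n=-\frac1j\sum_{i\ge j}\sum_{r=0}^{j-1}\frac1{i^2(i-r)}.$$
The last sum is evaluated by partial fractions. The three terms in the bracket then contribute, in order,
$$K=2\Big[-\frac{43}{81000}-\frac{1813}{216000}+\Big(\frac{\zeta_3}{30}-\frac{8107}{259200}\Big)\Big]=\frac{\zeta_3}{15}-\frac{5789}{72000}.$$
Finally,
$$J=-\frac{137N_c}{54000}-\frac1{N_c}\Big(\frac{19}{108000}-K\Big)-\frac{7\bar\kappa}{216000},$$
which is (4.5).

## REFERENCES

[1] A. De Rújula, R. Petronzio and B. Lautrup, Nucl. Phys. B146, 50 (1978).

[2] J. G. Körner et al., Phys. Lett. 94B, 207 (1980); K. Fabricius, G. Kramer, G. Schierholz and I. Schmitt, Phys. Rev. Lett. 45, 867 (1980).

[3] K. Hagiwara, K. Hikasa and N. Kai, Phys. Rev. D 27, 84 (1983); Phys. Rev. Lett. 52, 1076 (1984).

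[4] J. G. Körner, B. Melić and Z. Merebashvili, hep-ph/0002302.

[5] J. G. Körner and G. Schuler, Z. Phys. C 26, 559 (1985).

[6] M. Abele et al., arXiv:2204.13967; S. Benić et al., arXiv:2402.02267; V. E. Lyubovitskij et al., arXiv:2403.18741.

[7] A. Brandenburg, L. Dixon and Y. Shadmi, hep-ph/9505355.

[8] A. Brandenburg, L. Dixon and Y. Shadmi, hep-ph/9503373.

[9] SLD Collaboration, K. Abe et al., hep-ex/9510005.

[10] L. W. Garland, T. Gehrmann, E. W. N. Glover, A. Koukoutsakis and E. Remiddi, hep-ph/0206067; S. Moch, P. Uwer and S. Weinzierl, hep-ph/0207167.

[11] T. Gehrmann, T. Peraro and L. Tancredi, arXiv:2211.13596.

[12] T. Gehrmann et al., arXiv:1709.01097.

[13] B. Jobilal, Z.-B. Kang and D. Padilla, arXiv:2611.33057.

[14] S. Caron-Huot and M. Wilhelm, arXiv:1607.06448.

[15] S. Catani, hep-ph/9802439; G. Sterman and M. E. Tejeda-Yeomans, hep-ph/0210130.

[16] J. B. Bronzan, G. L. Kane and U. P. Sukhatme, Phys. Lett. 49B, 272 (1974).

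[17] Z. Bern, L. Dixon and D. A. Kosower, hep-ph/9708239.

[18] I. W. Stewart, F. J. Tackmann and W. J. Waalewijn, arXiv:1004.2489; R. Boughezal, C. Focke, X. Liu and F. Petriello, arXiv:1504.02131; J. Gaunt, M. Stahlhofen, F. J. Tackmann and J. R. Walsh, arXiv:1505.04794.

[19] K. Hagiwara, T. Kuruma and Y. Yamada, Nucl. Phys. B358, 80 (1991).
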